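\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title{A parabolic construction of Hoff solutions for a compressible fluid with anisotropic viscous-stress tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D. Bresch and C. Burtea on the compressible Navier--Stokes system with a viscous-stress tensor that is close to isotropic and depends on time and space. On the torus of dimension $d=2,3$, for the pressure law $a\rho^\gamma$ with $\gamma\geq d/(4-d)$, it provides global weak solutions satisfying Hoff's estimates when $(\rho_0-M,u_0)$ is small in $L^{2\gamma}\times H^1$. We treat the pressure as a separate unknown and add the same small diffusion to every material derivative. The resulting system is uniformly parabolic, Hoff's computations apply to it directly, and the pressure law is recovered in the limit from the conservation of mass.
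\end{abstract}

\section{Introduction and main result}

We consider a barotropic viscous fluid on the torus $\T=\mathbb{R}^d/\mathbb{Z}^d$, $d\in\{2,3\}$. Its density $\rho\geq0$ and velocity $u$ satisfy
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\dv(\A\nabla u),\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{array}
\right.
\end{equation}
Here $P(\rho)=a\rho^\gamma$, and a change of time unit allows us to take $a=1$. The viscosity acts on $d\times d$ matrices by
\[
\A\zeta=\mu\zeta+(\mu+\lambda)(\operatorname{tr}\zeta)I+\E\zeta,
\qquad (\E\zeta)_{ij}=\varepsilon_{ijk\ell}(t,x)\zeta_{k\ell},
\]
so that $\dv(\A\nabla u)=\mu\Delta u+(\mu+\lambda)\nabla\dv u+\dv(\E\nabla u)$.

\medskip
\noindent 1) \textit{Known results for isotropic stress tensors.}
When $\E=0$, weak solutions of finite energy go back to P.-L. Lions \cite{Lions} and to E. Feireisl, A. Novotn\'y and H. Petzeltov\'a \cite{FNP}. For small data, D. Hoff \cite{Hoff1,Hoff2} constructed solutions whose density may be discontinuous but whose acceleration $\dot u=\partial_tu+u\cdot\nabla u$ is controlled by two energy functionals; see also B. Desjardins \cite{Des}. Hoff's argument needs an $L^\infty$ bound on the density, which comes from the regularity of the effective flux $(2\mu+\lambda)\dv u-P(\rho)$.

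\medskip
\noindent 2) \textit{Anisotropic stress tensors.}
This regularity is lost when $\E\neq0$. D. Bresch and P.-E. Jabin \cite{BJ} obtained finite energy solutions for large $\gamma$ and a small anisotropy depending only on time. D. Bresch and C. Burtea \cite{BB} allowed dependence on $x$, for small data. They found that bounds on the pressure in $L^3_{t,x}$ and $L^4_{t,x}$ can replace the $L^\infty$ bound in Hoff's estimates. S. Wang and X. Zhong \cite{WZ} have since developed a related theory for isotropic flows in a half-plane.

The proof in \cite{BB}, which is the only one we know, mollifies the anisotropic stress. It then uses strong solutions of a nonlocal hyperbolic--parabolic system, continued in time by adapting the work of R. Danchin and P.B. Mucha \cite{DM}. The mollifier produces commutators in both Hoff functionals. Finally, the pressure is identified by deriving and comparing two local energy equalities.

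\medskip
\noindent 3) \textit{Description of the method.}
We replace the material derivative by
\[
L=\partial_t+u\cdot\nabla-\delta\Delta
\]
and give the pressure its own equation:
\begin{equation}\label{App}
L\rho+\rho\dv u=0,\qquad Lp+\gamma p\dv u=0,\qquad \rho Lu=\dv(\A^\delta\nabla u)-\nabla p.
\end{equation}
The tensor $\A^\delta$ is $\A$ with smoothed coefficients. This choice has three advantages.
\begin{itemize}
\item The system is uniformly parabolic. Its solutions are smooth, and linear $L^r$ theory continues them. No theory of strong solutions for compressible fluids is needed.
\item Since $\Delta$ commutes with derivatives, $L$ has the same commutator with $\nabla$ as the material derivative. Hoff's computations therefore apply to $Lu$ in place of $\dot u$, and each takes a few lines.
\item The maximum principle gives $\rho^\gamma\leq p$, and this survives weak limits. In the limit we show that $\int p^{1/\gamma}\leq\int\rho$, which forces $p=\rho^\gamma$.
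\end{itemize}

Several ingredients are borrowed. The two functionals are Hoff's. The use of $L^3$ and $L^4$ bounds on the pressure and the interpolation in Lemma \ref{ell} come from \cite{BB}. Renormalization by the power $1/\gamma$ comes from \cite{BB0,BB}, where it is applied to the pressure defect; we apply it to the pressure itself. Diffusion in the mass equation is classical \cite{Lions,FNP}, and it is added to all the Euler equations in \cite{GP}. A separate pressure variable, compared with $\rho$ by the maximum principle, appears in \cite{MMM}. Our contribution is system \eqref{App} and its compatibility with Hoff's estimates.

\medskip
\noindent\textit{Assumptions and notations.}
Repeated indices are summed, $(\nabla u)_{ij}=\partial_ju^i$, and $(\dv S)_i=\partial_jS_{ij}$. We write $\bar f=\int f$ for the integral over $\T$, $\|\cdot\|_r$ for the norm of $L^r(\T)$, and $\sigma(t)=\min\{1,t\}$. We assume $\mu>0$ and $\mu+\lambda\geq0$, and set $\nu=2\mu+\lambda\geq\mu$. The hypotheses on $\E$, on $(0,\infty)\times\T$, are
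\begin{align}
&\varepsilon_{ijk\ell}=\varepsilon_{k\ell ij},\tag{H1}\label{H1}\\
&\E\zeta:\zeta\geq-\underline\varepsilon\,|\zeta|^2\quad\text{for some }\underline\varepsilon<\mu,\tag{H2}\label{H2}\\
&|\partial_t\varepsilon_{ijk\ell}|+|\nabla\varepsilon_{ijk\ell}|\leq K\quad\text{for some }K<\infty,\tag{H3}\label{H3}\\
&|\varepsilon_{ijk\ell}|\leq\eta\min\{\mu,2\mu+\lambda\}=\eta\mu.\tag{H4}\label{H4}
\end{align}
Given the mass $M>0$, put for $\ell=1,2,3$
\[
H_\ell(\rho)=\rho\int_M^\rho\frac{|P(s)-P(M)|^{\ell-1}(P(s)-P(M))}{s^2}\,ds,
\qquad E(\rho,u)=\int\Big(\frac12\rho|u|^2+H_1(\rho)\Big).
\]
The function $H_1$ is convex and nonnegative. It equals $(\rho^\gamma-M^\gamma-\gamma M^{\gamma-1}(\rho-M))/(\gamma-1)$ if $\gamma>1$, and $\rho\log(\rho/M)-\rho+M$ if $\gamma=1$.

\medskip
\noindent\textit{Main result.}

\begin{theorem}\label{main}
There is $\eta>0$, depending only on $d\in\{2,3\}$, with the following property. Let $\gamma\geq d/(4-d)$ and assume \eqref{H1}--\eqref{H4}. There are $c_*,C>0$, depending only on $d,\gamma,M,\mu,\lambda,K$, such that if $0<c_0\leq c_*$ and the data $0\leq\rho_0\in L^{2\gamma}(\T)$, $u_0\in H^1(\T)^d$ satisfy
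\[
\int\rho_0=M,\qquad E(\rho_0,u_0)+\int H_2(\rho_0)+\|u_0\|_{H^1}^2\leq c_0,
\]
then \eqref{NS} has a global weak solution with $\rho,\rho u\in\mathcal C([0,\infty);H^{-1}(\T))$. It conserves mass and momentum, and for all $t\geq0$
\begin{align}
E(\rho(t),u(t))+\int_0^t\big((\mu-\underline\varepsilon)\|\nabla u\|_2^2+(\mu+\lambda)\|\dv u\|_2^2\big)&\leq E(\rho_0,u_0),\label{T1}\\
\|\nabla u(t)\|_2^2+\int_0^t\!\!\int\rho|\dot u|^2&\leq Cc_0,\label{T2}\\
\sigma(t)\int\rho|\dot u|^2(t)+\int_0^t\sigma\|\nabla\dot u\|_2^2&\leq Cc_0,\label{T3}\\
\int\big(H_2+\sigma(t)H_3\big)(\rho(t))+\int_0^t\!\!\int\big(|P(\rho)-P(M)|^3+\sigma|P(\rho)-P(M)|^4\big)&\leq Cc_0.\label{T4}
\end{align}
\end{theorem}

The acceleration is defined for almost every time; \eqref{T3} holds at every time for the representative chosen in Section \ref{stab}. The endpoint $d=2$, $\gamma=1$ is included.

\begin{remark}
This is Theorem 1 of \cite{BB}, with two corrections to the wording of the arXiv version. First, the dissipation in \eqref{T1} has to be integrated in time. Second, that statement calls both $\eta$ and $c_0$ independent of $\mu,\lambda$. The proof given there establishes this for $\eta$ only: its bootstrap chooses $c_0$ in terms of a constant $\tilde C(\mu,\lambda,\gamma,M,E_0)$. Our threshold also depends on the viscosities, and we do not prove that it can be made uniform. After rescaling time, uniformity as $\mu\to0$ would be a result for arbitrarily large initial velocities.
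\end{remark}

\noindent\textit{Main steps and organization of the paper.}
Sections \ref{basic} and \ref{hoff} bound smooth solutions of \eqref{App} uniformly in $\delta$. Section \ref{constr} shows that these solutions exist up to the time $\delta^{-1/8}$, and Section \ref{stab} lets $\delta\to0$. Appendix A states the classical results that we quote and proves some elementary inequalities. Appendix B contains the two Hoff computations.

\section{Proof of the main result}

The constants $c,C>0$ depend only on $d,\gamma,M,\mu,\lambda,K$, and $C_d$ depends only on $d$.

\subsection{Approximate system, mass conservation and energy estimate}\label{basic}

Extend $\E$ evenly to $t<0$ and convolve it in $(t,x)$ with a nonnegative mollifier of scale $\delta\in(0,1)$. The result $\E^\delta$ satisfies \eqref{H1}--\eqref{H4}, converges uniformly to $\E$, and obeys $\delta|\Delta\E^\delta|\leq C$. Let $\A^\delta$ be the corresponding viscosity. Requiring $\eta\leq1/(2d^2)$, we have
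\begin{equation}\label{coef}
\A^\delta\zeta:\zeta\geq\frac\mu2|\zeta|^2,\qquad |\A^\delta|+|\nabla\A^\delta|\leq C,\qquad |L\A^\delta|\leq C(1+|u|).
\end{equation}
With $\omega_\delta$ a nonnegative mollifier in $x$, we give \eqref{App} the data
\[
\rho_0^\delta=(1-\delta)\,\omega_\delta*\rho_0+\delta M,\qquad p_0^\delta=(\rho_0^\delta)^\gamma,\qquad u_0^\delta=\omega_\delta*u_0.
\]
They are smooth, $\rho_0^\delta$ is positive with mass $M$, and they converge to $(\rho_0,\rho_0^\gamma,u_0)$ in $L^{2\gamma}\times L^2\times H^1$.

Until the end of Section \ref{hoff}, $(\rho,p,u)$ is a smooth solution on $[0,T)$ with $\rho,p>0$ and $T\leq\delta^{-1/8}$. We write $\A,\E$ for $\A^\delta,\E^\delta$, and set
\[
q=p-\bar p,\qquad w=Lu,\qquad S=\A\nabla u-qI,\qquad D=\int\rho|w|^2.
\]
The momentum equation is then $\rho w=\dv S$. We shall use the rules
\begin{equation}\label{rules}
\begin{gathered}
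L(fh)=fLh+hLf-2\delta\nabla f\cdot\nabla h,\qquad Lb(f)=b'(f)Lf-\delta b''(f)|\nabla f|^2,\\
\frac{d}{dt}\int f=\int(Lf+f\dv u).
\end{gathered}
\end{equation}

\noindent\textbf{Mass and pressure.}
By \eqref{rules}, $L\rho^\gamma+\gamma\rho^\gamma\dv u\leq0$, with equality if $\gamma=1$. Hence the maximum principle gives $\rho^\gamma\leq p$, with equality if $\gamma=1$. Moreover
\begin{equation}\label{mass}
\int\rho=M,\qquad \bar p\,'=-(\gamma-1)\int q\dv u,\qquad Lq=-\gamma(q+\bar p)\dv u-\bar p\,'.
\end{equation}

\noindent\textbf{The energy.}
Let $V=(\bar p-M^\gamma)/(\gamma-1)$ if $\gamma>1$, and $V=\int H_1(\rho)$ if $\gamma=1$. In both cases
\[
V\geq\int H_1(\rho)\ \text{ with equality at }t=0,\qquad V'\leq-\int q\dv u,\qquad \bar p=M^\gamma+(\gamma-1)V.
\]
Put $E_\delta=\frac12\int\rho|u|^2+V$. Multiplying the momentum equation by $u$ and using the equation for $\rho$, we find
\begin{equation}\label{energy}
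E_\delta'+\int\A\nabla u:\nabla u\leq e:=\delta\int\rho\,\big(|\nabla u|^2+2u\cdot\Delta u\big).
\end{equation}

The size of the solution will be measured by
\[
X=E_\delta+\|\nabla u\|_2^2+\|q\|_2^2.
\]
\emph{Until the bootstrap argument we work at times when $X\leq1$.} Then $\|\rho\|_{2\gamma}^\gamma\leq\|p\|_2\leq C$, and in particular $\|\rho\|_2\leq C$. The inequality $M|\bar f|\leq|\int\rho f|+\|\rho\|_2\|f-\bar f\|_2$ gives
\begin{equation}\label{poinc}
\|f\|_{H^1}\leq C\big(\|\sqrt\rho f\|_2+\|\nabla f\|_2\big).
\end{equation}
Therefore
\begin{equation}\label{low}
\bar p+\|\rho\|_{2\gamma}+\|u\|_{H^1}\leq C,\qquad |\bar p\,'|\leq C\|\nabla u\|_2.
\end{equation}
By \eqref{agmon}, the error in \eqref{energy} satisfies
\begin{equation}\label{error}
|e|\leq\delta\|\rho\|_2\big(\|\nabla u\|_4^2+2\|u\|_\infty\|\Delta u\|_2\big)\leq C\delta\|u\|_{H^2}^{3/2}\leq C\delta^{1/4}\big(1+\delta\|\nabla^2u\|_2^2\big).
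\end{equation}

\subsection{Hoff's estimates for the approximate system}\label{hoff}

\subsubsection{Bounds for the pressure}

Let $g=\nabla\Delta^{-1}(\rho w)$, so that $\dv g=\rho w$. The next lemma fixes $\eta$.

\begin{lemma}\label{ell}
If $\eta$ is small enough in terms of $d$, then for $r=2,3,4$
\begin{equation}\label{flux}
\|\nu\dv u-q\|_r\leq\tfrac12\|q\|_r+C\|g\|_r,\qquad \|\nabla u\|_r\leq C\big(\|q\|_r+\|g\|_r\big).
\end{equation}
Moreover,
\begin{equation}\label{g}
\|g\|_4^2\leq CD,\qquad \|g\|_3^3\leq C\sqrt X\,D.
\end{equation}
\end{lemma}

\begin{proof}
With $G=g-\E\nabla u$, the momentum equation reads $\mu\Delta u+(\mu+\lambda)\nabla\dv u-\nabla q=\dv G$. Take its divergence and its curl. Since the Riesz transforms are bounded and $\nu\geq\mu$,
\[
\|\nu\dv u-q\|_r\leq C_d\|G\|_r,\qquad \mu\|\nabla u\|_r\leq C_d\big(\|q\|_r+\|G\|_r\big).
\]
By \eqref{H4}, $\|G\|_r\leq\|g\|_r+C_d\eta(\|q\|_r+\|G\|_r)$. For small $\eta$ this gives $\|G\|_r\leq2\|g\|_r+2C_d\eta\|q\|_r$, and \eqref{flux} follows.

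The Sobolev and H\"older inequalities give
\[
\|g\|_4^2\leq C\|\rho w\|_{4d/(4+d)}^2\leq C\|\rho\|_{2d/(4-d)}\,D\leq CD,
\]
because $2d/(4-d)\leq2\gamma$. Finally, $g=\nabla\Delta^{-1}\dv S$, so $\|g\|_2\leq\|S\|_2\leq C\sqrt X$, and $\|g\|_3^3\leq\|g\|_2\|g\|_4^2$.
\end{proof}

\begin{lemma}\label{press}
For $k=2,3$,
\begin{equation}\label{Q}
\frac{d}{dt}\|q\|_k^k+c\|q\|_{k+1}^{k+1}+2\delta\int|q|^{k-2}|\nabla q|^2\leq C\|q\|_k^{k-1}\|\nabla u\|_k+C\|g\|_{k+1}^{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rules} and \eqref{mass},
\[
\frac{d}{dt}\|q\|_k^k+k(k-1)\delta\int|q|^{k-2}|\nabla q|^2+(k\gamma-1)\int|q|^k\dv u=-k\int|q|^{k-2}q\,\big(\gamma\bar p\dv u+\bar p\,'\big).
\]
By \eqref{low}, the right-hand side is at most $C\|q\|_k^{k-1}\|\nabla u\|_k$. Since $q\geq-\bar p$, we have $0\leq|q|^k-|q|^{k-1}q\leq2\bar p\,|q|^{k-1}$. We may thus replace $\int|q|^k\dv u$ by $\int|q|^{k-1}q\dv u$, with an error of the same size. By \eqref{flux} and Young's inequality,
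\[
\nu\int|q|^{k-1}q\dv u\geq\|q\|_{k+1}^{k+1}-\|q\|_{k+1}^k\|\nu\dv u-q\|_{k+1}\geq\tfrac14\|q\|_{k+1}^{k+1}-C\|g\|_{k+1}^{k+1}.\qedhere
\]
\end{proof}

\subsubsection{Bounds for the Hoff functionals}

Let $\Phi=\frac12\A\nabla u:\nabla u-q\dv u$. In Appendix B we prove that
\begin{align}
\frac{d}{dt}\int\Phi+D+c\delta\|\nabla^2u\|_2^2&\leq C\big(\|\nabla u\|_2^2+\|\nabla u\|_3^3+\|q\|_3^3+\delta\|\nabla q\|_2^2\big),\label{A1}\\
D'+c\|\nabla w\|_2^2&\leq C\big(\|\nabla u\|_2^2+\|\nabla u\|_4^4+\|q\|_4^4+\delta\|\nabla^2u\|_2^2\big).\label{A2}
\end{align}
Define the dissipation
\[
\D=\|\nabla u\|_2^2+\|q\|_3^3+D+\delta\|\nabla^2u\|_2^2.
\]
Lemma \ref{ell} gives
\begin{equation}\label{conseq}
\|q\|_2\leq C\big(\|\nabla u\|_2+\sqrt D\big),\quad
\|\nabla u\|_3^3\leq C\big(\|q\|_3^3+\sqrt XD\big)\leq C\D,\quad
\|\nabla u\|_4^4\leq C\big(\|q\|_4^4+D^2\big).
\end{equation}

\begin{proposition}\label{bounds}
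If $c_*$ is small enough, then for all sufficiently small $\delta$ and all $t\in[0,T)$ we have $X(t)\leq1$ and
\begin{align}
X(t)+\int_0^t\big(\D+\|\nabla u\|_3^3\big)&\leq Cc_0,\label{B1}\\
\sigma(t)\big(D+\|q\|_3^3\big)(t)+\int_0^t\sigma\big(\|\nabla w\|_2^2+\|q\|_4^4\big)&\leq Cc_0.\label{B2}
\end{align}
\end{proposition}

\begin{proof}
\textit{The bootstrap argument.} Set $Y=\int\Phi+N_1\|q\|_2^2+N_2E_\delta$. We add \eqref{A1}, $N_1$ times \eqref{Q} with $k=2$, and $N_2$ times \eqref{energy}, and we use \eqref{conseq} for $\|\nabla u\|_3^3$. First choose $N_1$ so large that the terms $\|q\|_3^3$ and $\delta\|\nabla q\|_2^2$ on the right are absorbed, and that
\[
\int\Phi+N_1\|q\|_2^2\geq c\big(\|\nabla u\|_2^2+\|q\|_2^2\big).
\]
By \eqref{conseq}, $CN_1\|q\|_2\|\nabla u\|_2\leq\frac12D+C\|\nabla u\|_2^2$. Now choose $N_2\geq1$ to absorb all the multiples of $\|\nabla u\|_2^2$. With \eqref{g} and \eqref{error}, we obtain
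\[
cX\leq Y\leq CX,\qquad Y'+c\D\leq C\big(\sqrt X+\delta^{1/4}\big)\D+C\delta^{1/4}.
\]
Hence there is $x_0\in(0,1]$ such that, for small $\delta$ and as long as $X\leq x_0$,
\[
X(t)+\int_0^t\D\leq C\big(X(0)+\delta^{1/4}t\big)\leq C\big(X(0)+\delta^{1/8}\big).
\]
By \eqref{Hineq} and the convergence of the data, $X(0)+\delta^{1/8}\leq Cc_0$ for small $\delta$. Choose $c_*$ so that both $X(0)$ and the last bound are less than $x_0/2$. By continuity, $X$ never reaches $x_0$. Together with \eqref{conseq}, this proves \eqref{B1}.

\textit{The second functional.} Set $Z=D+N_3\|q\|_3^3$. Add \eqref{A2} and $N_3$ times \eqref{Q} with $k=3$. For large $N_3$, \eqref{g} and \eqref{conseq} give
\[
Z'+c\big(\|\nabla w\|_2^2+\|q\|_4^4\big)\leq CD^2+C\D.
\]
Since $D\leq Z\leq C\D$, it follows that
\[
(\sigma Z)'+c\sigma\big(\|\nabla w\|_2^2+\|q\|_4^4\big)\leq CD\,(\sigma Z)+C\D.
\]
Gronwall's lemma and \eqref{B1} yield \eqref{B2}.
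\end{proof}

\subsection{Construction of the approximate solutions}\label{constr}

In the unknown $U=(\log\rho,\log p,u)$, system \eqref{App} has the form considered in Proposition \ref{quasi}. Its principal symbol is symmetric and at least $\delta|\xi|^2$, by \eqref{H1} and \eqref{coef}. It therefore has a maximal smooth solution on some interval $[0,T_*)$.

Suppose that $T_*\leq\delta^{-1/8}$, and let $Q=(0,T_*)\times\T$. By \eqref{low} and \eqref{B1}, $u\in L^6(Q)$ and $\dv u\in L^3(Q)$. We apply Proposition \ref{lin} three times.
\begin{enumerate}
\item Take $r=3$. The equations for $\rho$ and $p$ show that they belong to $W^{2,1}_3(Q)$. They are thus H\"older continuous on $\overline Q$, and $\nabla p\in L^6(Q)$. Likewise, the solution of $Lf=-\dv u$, $f(0)=\log\rho_0^\delta$ is bounded. Since $L\log\rho\geq-\dv u$, we have $\log\rho\geq f$. Hence $\rho$ and $p\geq\rho^\gamma$ are bounded away from zero.
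\item Divide the momentum equation by $\rho$. It becomes a linear parabolic system for $u$, with uniformly continuous leading coefficients and with first order coefficients and source in $L^6(Q)$. Hence $u\in W^{2,1}_6(Q)$, and $\nabla u$ is bounded.
\item Returning to the first two equations with $r=6$, we get $\rho,p\in W^{2,1}_6(Q)$.
\end{enumerate}
Thus $U(t)$ stays bounded in $C^{1+\alpha}(\T)$ for some $\alpha>0$, which contradicts the maximality of $T_*$.

For every small $\delta$ we therefore have a smooth solution $(\rho^\delta,p^\delta,u^\delta)$ on $[0,\delta^{-1/8}]$ satisfying \eqref{B1} and \eqref{B2}. From now on, quantities attached to this solution carry the superscript $\delta$, and $\A$ again denotes the original tensor.

\subsection{Stability of the approximate solutions}\label{stab}

Fix $0<\tau<T<\infty$ and put $Q_T=(0,T)\times\T$. All limits are taken along one diagonal sequence $\delta\to0$.

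\medskip
\noindent\textit{Compactness.}
By \eqref{poinc} and \eqref{B2}, $w^\delta$ is bounded in $L^2(\tau,T;H^1)$. By \eqref{low} and \eqref{B1}, $u^\delta$ is bounded in $L^\infty(0,T;H^1)\cap L^3(0,T;W^{1,3})$, and $\delta u^\delta\to0$ in $L^2(0,T;H^2)$. Hence
\[
\partial_tu^\delta=w^\delta-u^\delta\cdot\nabla u^\delta+\delta\Delta u^\delta
\]
is bounded in $L^2(\tau,T;L^2)$. The Arzel\`a--Ascoli theorem gives
\[
u^\delta\to u\ \text{ in }\mathcal C([\tau,T];L^4)\text{ and in }L^4(Q_T),\qquad w^\delta\rightharpoonup\dot u\ \text{ in }L^2(\tau,T;H^1).
\]
In conservative form, \eqref{App} reads
\begin{align*}
\partial_t\rho^\delta+\dv(\rho^\delta u^\delta)&=\delta\Delta\rho^\delta,\\
\partial_tp^\delta+\dv(p^\delta u^\delta)+(\gamma-1)p^\delta\dv u^\delta&=\delta\Delta p^\delta,\\
\partial_t(\rho^\delta u^\delta)+\dv(\rho^\delta u^\delta\otimes u^\delta)-\dv S^\delta&=\delta\big(\rho^\delta\Delta u^\delta+u^\delta\Delta\rho^\delta\big).
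\end{align*}
The functions $\rho^\delta,p^\delta$ are bounded in $L^\infty(0,T;L^2)$. Tested against $\varphi$, the last right-hand side is at most $C\delta\|\rho^\delta\|_2\|u^\delta\|_{H^2}\|\varphi\|_{C^2}$. So all three right-hand sides tend to zero in $L^2(0,T;H^{-4})$, and the three time derivatives are bounded in that space. Since $\rho^\delta,p^\delta,\rho^\delta u^\delta$ are bounded in $L^\infty(0,T;L^{3/2})$ and $L^{3/2}$ embeds compactly in $H^{-1}$,
\[
(\rho^\delta,p^\delta,\rho^\delta u^\delta)\to(\rho,p,\rho u)\quad\text{in }\mathcal C([0,T];H^{-1}).
\]
In particular, for every $t>0$, $(\rho^\delta,p^\delta,u^\delta)(t)\rightharpoonup(\rho,p,u)(t)$ in $L^2\times L^2\times H^1$. We set $u(0)=u_0$, $q=p-\bar p$ and $S=\A\nabla u-qI$.

The strong convergence of $u^\delta$ shows that $(\rho,u)$ solves \eqref{NS} with $p$ in place of $P(\rho)$. Mass and momentum are therefore conserved. The constraint $\rho^\gamma\leq p$ is convex, so it holds in the limit at every time. Finally, $p^\delta\dv u^\delta$ has a weak limit $\Pi$ in $L^{3/2}(Q_T)$, and
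\begin{equation}\label{limp}
\partial_tp+\dv(pu)+(\gamma-1)\Pi=0,\qquad p(0)=\rho_0^\gamma.
\end{equation}

\noindent\textit{Identification of the pressure.}
We use the classical monotonicity test. Let $0\leq\phi\in C_c^\infty(Q_T)$ and $z^\delta=u^\delta-u$, and multiply $\rho^\delta w^\delta=\dv(\A^\delta\nabla u^\delta-p^\delta I)$ by $\phi z^\delta$. Since $\rho^\delta w^\delta$ is bounded in $L^2(0,T;L^{4/3})$ and $z^\delta\to0$ in $L^4(Q_T)$,
\[
\int_{Q_T}\phi\,(\A^\delta\nabla u^\delta-p^\delta I):\nabla z^\delta\longrightarrow0.
\]
As $\A^\delta\nabla u\to\A\nabla u$ and $\nabla z^\delta\rightharpoonup0$ in $L^2(Q_T)$, this gives
\[
\int_{Q_T}\phi\,(\Pi-p\dv u)=\lim_{\delta\to0}\int_{Q_T}\phi\,\A^\delta\nabla z^\delta:\nabla z^\delta\geq0.
\]
Hence $\Pi\geq p\dv u$. Convolve \eqref{limp} with $\omega_\kappa$. By Proposition \ref{DL}, $p_\kappa=\omega_\kappa*p$ satisfies
\[
\partial_tp_\kappa+u\cdot\nabla p_\kappa+\gamma p_\kappa\dv u\leq r_\kappa,\qquad r_\kappa\to0\text{ in }L^1(Q_T)\text{ as }\kappa\to0.
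\]
For $h>0$ let $\beta(s)=(s+h)^{1/\gamma}$. On $[0,\infty)$ we have $0\leq\beta'\leq h^{1/\gamma-1}$ and $0\leq\beta(s)-\gamma s\beta'(s)\leq h^{1/\gamma}$. Multiplying by $\beta'(p_\kappa)$ and integrating, we get for every $t\leq T$
\[
\int\beta(p_\kappa(t))\leq\int\beta(p_\kappa(0))+h^{1/\gamma}\|\dv u\|_{L^1(Q_T)}+h^{1/\gamma-1}\|r_\kappa\|_{L^1(Q_T)}.
\]
Let $\kappa\to0$ and then $h\to0$. We find $\int p(t)^{1/\gamma}\leq\int\rho_0=\int\rho(t)$. Since $p^{1/\gamma}\geq\rho$, we conclude that $p(t)=\rho(t)^\gamma$ for every $t$. Thus $(\rho,u)$ is a weak solution of \eqref{NS}.

\medskip
\noindent\textit{The estimates in the limit.}
At $t=0$ the estimates follow from the assumption on the data, so let $t>0$. By \eqref{error} and \eqref{B1}, $\int_0^t|e^\delta|\leq C\delta^{1/8}$. Also $\int\rho^\delta|u^\delta|^2(t)\to\int\rho|u|^2(t)$, and $V^\delta\geq\int H_1(\rho^\delta)$ with $H_1$ convex. Integrating \eqref{energy} and using \eqref{H2}, we obtain \eqref{T1} by weak lower semicontinuity.

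For the same reason, the bounds on $\nabla u^\delta$, $\nabla w^\delta$ and $q^\delta$ in \eqref{B1} and \eqref{B2} pass to $\nabla u$, $\nabla\dot u$ and $q$. Lemma \ref{elem} turns the bounds on $q$ into \eqref{T4}.

It remains to bound $\int\rho|\dot u|^2$. For every $t>0$ and every smooth vector field $b$,
\[
|\langle\dv S(t),b\rangle|=\lim_{\delta\to0}\Big|\int\rho^\delta w^\delta(t)\cdot b\Big|\leq\liminf_{\delta\to0}D^\delta(t)^{1/2}\Big(\int\rho(t)|b|^2\Big)^{1/2}.
\]
By the Riesz representation theorem, $\dv S(t)=\rho(t)v(t)$ with $\int\rho|v|^2(t)\leq\liminf D^\delta(t)$. On the other hand, $\rho^\delta\to\rho$ in $\mathcal C([0,T];H^{-1})$ and $w^\delta\rightharpoonup\dot u$ in $L^2(\tau,T;H^1)$, so $\dv S=\rho\dot u$ in the sense of distributions. Therefore $\rho v=\rho\dot u$ for almost every $t$, and we take $v(t)$ as the representative of $\dot u(t)$ on $\{\rho(t)>0\}$. This gives \eqref{T3}, and Fatou's lemma gives \eqref{T2}. Theorem \ref{main} is proved.\qed

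\section{Appendix}

\subsection{Appendix A: tool box}

Besides the Sobolev and Poincar\'e inequalities and the boundedness of the Riesz transforms on $L^r(\T)$, $1<r<\infty$, we use the Gagliardo--Nirenberg and Agmon inequalities for $d\leq3$:
\begin{equation}\label{agmon}
\|\nabla f\|_4\leq C_d\|f\|_{H^1}^{1/4}\|f\|_{H^2}^{3/4},\qquad \|f\|_\infty\leq C_d\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}.
\end{equation}

In the next two statements, the $A^{jk}$ are symmetric matrices with $A^{jk}\xi_j\xi_k\geq\theta|\xi|^2I$ for some $\theta>0$.

\begin{proposition}[{\cite[Chapter 15, Sections 7--8]{Taylor}}]\label{quasi}
Let $A^{jk}$ and $B$ be smooth. For a smooth initial value, the system
\[
\partial_tU=A^{jk}(t,x,U)\partial_j\partial_kU+B(t,x,U,\nabla U)
\]
on $\T$ has a unique smooth solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|U(t)\|_{C^{1+\alpha}}$ is unbounded on $[0,T_*)$ for every $\alpha>0$.
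\end{proposition}

Let $Q=(0,T)\times\T$ with $T<\infty$, and let $W^{2,1}_r(Q)$ be the space of functions with $f,\nabla f,\nabla^2f,\partial_tf\in L^r(Q)$. For $d\leq3$, an element of $W^{2,1}_3(Q)$ is H\"older continuous and has its gradient in $L^6(Q)$, while an element of $W^{2,1}_6(Q)$ has a H\"older continuous gradient \cite[Chapter II, Lemma 3.3]{LSU}. These embeddings are subcritical, which makes the lower order terms below admissible in the linear $L^r$ theory.

\begin{proposition}[{\cite[Chapter IV, Section 9 and Chapter VII, Section 10]{LSU}}]\label{lin}
Let $d\leq3$ and $r\in\{3,6\}$. Assume that the $A^{jk}$ are uniformly continuous on $Q$, that $B^1,\dots,B^d\in L^6(Q)$, and that $B^0,F\in L^r(Q)$. For a smooth initial value, the system
\[
\partial_tf-A^{jk}\partial_j\partial_kf+B^j\partial_jf+B^0f=F
\]
has a unique solution in $W^{2,1}_r(Q)$.
\end{proposition}

\begin{proposition}[{\cite[Lemma II.1]{DL}}]\label{DL}
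If $f\in L^2(Q)$ and $u\in L^2(0,T;H^1)$, then, as $\kappa\to0$,
\[
\dv\big((\omega_\kappa*f)u\big)-\omega_\kappa*\dv(fu)\to0\quad\text{in }L^1(Q).
\]
\end{proposition}

\begin{lemma}\label{elem}
For $\rho\geq0$ and $\ell=2,3$,
\begin{equation}\label{Hineq}
|P(\rho)-P(M)|^2\leq C\big(H_1(\rho)+H_2(\rho)\big),\qquad H_\ell(\rho)\leq|P(\rho)-P(M)|^\ell.
\end{equation}
If $\rho\geq0$ is a function of mass $M$ and $q=P(\rho)-\int P(\rho)$, then $\|P(\rho)-P(M)\|_r\leq(1+\gamma)\|q\|_r$ for $r\geq1$.
\end{lemma}

\begin{proof}
The quotient $|P-P(M)|^2/(H_1+H_2)$ is continuous on $[0,\infty)\setminus\{M\}$. It is bounded near $M$ because $H_1''(M)>0$, and near infinity because $H_2\sim\rho^{2\gamma}/(2\gamma-1)$.

For $\rho\leq M$, the second inequality follows from $\rho\int_\rho^Ms^{-2}ds\leq1$. For $M\leq s\leq\rho$, convexity gives $P(s)-P(M)\leq(s/\rho)(P(\rho)-P(M))$, and we use $\rho^{1-\ell}\int_0^\rho s^{\ell-2}ds\leq1$.

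Finally, $m=\|\rho\|_\gamma$ satisfies $m\geq M$ and
\[
m^\gamma-M^\gamma\leq\gamma m^{\gamma-1}(m-M)\leq\gamma\int m^{\gamma-1}(m-\rho)_+\leq\gamma\int(m^\gamma-\rho^\gamma)_+\leq\gamma\|q\|_1.
\]
Since $P(\rho)-P(M)=q+m^\gamma-M^\gamma$, the last claim follows.
\end{proof}

\subsection{Appendix B: computations for the Hoff functionals}

We use the notation of Section \ref{basic} and the bounds \eqref{low}, and we write $\zeta=\nabla u$. Differentiating $w=Lu$ gives
\begin{equation}\label{comm}
L\zeta=\nabla w-\zeta^2,
\end{equation}
where $\zeta^2$ is the matrix square. By \eqref{coef}, $|L\A|\leq C(1+|u-\bar u|)$. We shall also use $\|u-\bar u\|_r\leq C\|\zeta\|_r$ for $r=3,4$.

\subsubsection{The first functional}

By \eqref{rules} and the symmetry of $\A$,
\[
L\Phi=S:L\zeta-(\dv u)Lq+\tfrac12(L\A)\zeta:\zeta-\delta\A\partial_k\zeta:\partial_k\zeta-2\delta(\partial_k\A)\zeta:\partial_k\zeta+2\delta\nabla q\cdot\nabla\dv u.
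\]
By \eqref{coef} and Young's inequality, the last three terms add up to at most
\[
-\frac\mu4\delta|\nabla\zeta|^2+C\delta\big(|\zeta|^2+|\nabla q|^2\big).
\]
From \eqref{comm}, $\dv S=\rho w$ and \eqref{mass}, we get
\[
\int S:L\zeta=-D-\int S:\zeta^2,\qquad -\int(\dv u)Lq=\gamma\int(q+\bar p)(\dv u)^2.
\]
Since $\frac{d}{dt}\int\Phi=\int(L\Phi+\Phi\dv u)$, it follows that
\[
\frac{d}{dt}\int\Phi+D+\frac\mu4\delta\|\nabla\zeta\|_2^2\leq C\int\big(1+|\zeta|+|q|+|u-\bar u|\big)|\zeta|^2+C\delta\|\nabla q\|_2^2.
\]
H\"older's inequality gives \eqref{A1}.

\subsubsection{The second functional}

Apply the operator $\tilde Lf=Lf+f\dv u=\partial_tf+\dv(fu)-\delta\Delta f$ to $\rho w=\dv S$, multiply by $w$ and integrate. On the left, the equation for $\rho$ gives
\begin{align*}
\int\big(\partial_t(\rho w)+\partial_k(u^k\rho w)\big)\cdot w&=\frac12D'+\frac\delta2\int|w|^2\Delta\rho,\\
-\delta\int\Delta(\rho w)\cdot w&=\delta\int\rho|\nabla w|^2-\frac\delta2\int|w|^2\Delta\rho.
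\end{align*}
The terms in $\Delta\rho$ cancel. On the right, $\tilde L\dv S=\dv(\tilde LS-S\zeta^{\mathsf T})$. By \eqref{rules} and \eqref{comm}, this equals $\dv(\A\nabla w+R)$, where
\[
R=-\A(\zeta^2)+(L\A)\zeta-2\delta(\partial_k\A)\partial_k\zeta-(Lq)I+S\dv u-S\zeta^{\mathsf T}.
\]
Therefore
\[
\frac12D'+\delta\int\rho|\nabla w|^2+\int\A\nabla w:\nabla w=-\int R:\nabla w.
\]
By \eqref{mass} and \eqref{low},
\[
|R|\leq C\big(1+|\zeta|+|q|+|u-\bar u|\big)|\zeta|+C\delta|\nabla\zeta|+C\|\zeta\|_2,
\]
so that $\|R\|_2^2\leq C\big(\|\zeta\|_2^2+\|\zeta\|_4^4+\|q\|_4^4+\delta^2\|\nabla\zeta\|_2^2\big)$. Young's inequality and \eqref{coef} give \eqref{A2}.

\end{document}
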